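# Inverse Optimal Control with Nonparametric Costs for Discrete-Time Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-horizon inverse optimal control for a known discrete-time nonlinear system whose stage cost $q(x)+r(u)$ consists of two unknown smooth functions. No basis functions are given, and only trajectories that start near a controllable equilibrium are observed. In the noiseless case, we prove that a finite horizon determines the Taylor series of $q$ and $r$ up to one common factor, provided that the linear-quadratic approximation does not split into independent problems. Analytic costs are therefore determined on the whole space. If the input enters additively, arbitrary smooth costs are determined near the equilibrium. The non-splitting condition cannot be dropped, and it always holds for a single input. In the noisy case, for additive inputs, we prove that least squares recovers both functions near the equilibrium from $M$ trajectories at the rate $M^{-1/2+\varepsilon}$, for every $\varepsilon>0$.

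## 1 Introduction

Inverse optimal control goes back to Kalman (1964) and is widely used to model human and robot motion (Mombaur et al., 2010). The dynamics and some optimal behaviour are given, and the cost is sought. A recovered cost describes the agent only if no other cost produces the same behaviour.

This paper asks whether finite-horizon optimal trajectories determine the *functional form* of the cost. For example, can an agent with a quadratic effort penalty be told from one with a different effort penalty, if the state cost may be adjusted freely to hide the difference?

Our starting point is the work of Zhang, Umenberger and Hu (2018). For linear dynamics with $n$ states, they showed that a quadratic state cost is unique when the control cost is known and the horizon is at least $n+2$. They also proved that least squares estimates it consistently. We keep their observation model, but the dynamics are nonlinear and both costs are unknown functions. The difficulty is that the data are thin. The end point is free and the policy is deterministic, so the observed state-control pairs cover only finitely many $n$-dimensional surfaces.

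We make three contributions. First, Section 2 establishes nonparametric well-posedness for additive inputs: the control cost locally determines the state cost. Second, Section 3 proves the main result, Theorem 3.1, which identifies both costs up to scale. Its hypotheses concern only the linear-quadratic (LQ) approximation, and no rank condition or genericity is imposed on the higher-order terms. For almost every LQ approximation, the horizon $\max\{n+2,4\}$ already determines every analytic cost. Third, Section 4 gives a stability estimate and a nearly parametric convergence rate under noise. Section 5 contains examples, and Section 6 concludes.

### 1.1 Related work

The finite-horizon LQ problem has been extended in several directions. Zhang and Ringh (2024) allow indefinite state weights, process noise and random horizons. Yu et al. (2021) and Qu et al. (2024) recover both weights up to scale. Geadah et al. (2025) and Yu et al. (2026) use the time variation of the gain to recover unknown dynamics as well. Jin et al. (2026) treat receding-horizon regulators. In all these works the cost is known to be quadratic.

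For nonlinear systems, the cost is usually a linear combination of known features (Keshavarz et al., 2011; Molloy et al., 2018; Wang et al., 2025, 2026). Uniqueness, when addressed, is assumed or checked by a rank condition for the chosen features. Without structure on the cost, uniqueness fails (Ng et al., 1999; Pauwels et al., 2016). Cao et al. (2021) obtain identifiability for entropy-regularized policies, which explore every action.

Two results are closest in spirit to ours. Jean and Maslovskaya (2018, 2019) relate the non-uniqueness of quadratic costs in continuous time to product structures. Terekhov et al. (2010) prove uniqueness of additive objectives in static problems with linear constraints that do not split. Our condition is the counterpart of theirs. To our knowledge, no earlier result identifies both $q$ and $r$ nonparametrically from deterministic finite-horizon trajectories.

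We borrow the degree-by-degree use of Taylor series from Al'brekht (1961), and the use of doubling inequalities from the theory of unique continuation (Garofalo and Lin, 1986). The estimator is that of Aswani et al. (2018) and Zhang et al. (2018), taken over a class of functions.

### 1.2 Notation

Smooth means $C^\infty$ on the whole space. We write $|x|$ for the Euclidean norm, $|x|_P=(x^TPx)^{1/2}$, $D$ for the Jacobian, and $[y,y']$ for a line segment. An empty product is $I$ and an empty supremum is $0$. The constant $C$ may change from line to line.

## 2 Problem Formulation and Well-Posedness

The forward problem is
$$\min_{u_{1:N-1}}\ \sum_{t=1}^{N-1}\big(q(x_t)+r(u_t)\big)\quad\text{s.t.}\quad x_{t+1}=f(x_t,u_t),\quad x_1=\bar x, \tag{1}$$
where $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, $N\ge n+2$, and $f,q,r$ are smooth. The following assumptions hold throughout.

**Assumption 1.** $f(0,0)=0$. The matrix $A=f_x(0,0)$ is invertible, $B=f_u(0,0)$ has full column rank, and $(A,B)$ is controllable.

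**Assumption 2.** The functions $q,r$ and their gradients vanish at the origin. The Hessians $Q=\nabla^2q(0)$ and $R=\nabla^2r(0)$ are positive definite.

The *LQ approximation* is problem (1) with $f=Ax+Bu$, $q=\frac12x^TQx$ and $r=\frac12u^TRu$. It is *decomposable* if there are a $Q$-orthogonal splitting $\mathbb R^n=\mathcal X_1\oplus\mathcal X_2$ and an $R$-orthogonal splitting $\mathbb R^m=\mathcal U_1\oplus\mathcal U_2$ such that
$$\mathcal U_i\ne\{0\},\qquad A\mathcal X_i\subset\mathcal X_i,\qquad B\mathcal U_i\subset\mathcal X_i\qquad(i=1,2).$$
This cannot happen when $m=1$.

For $\bar x=0$, the zero input is a nondegenerate local minimizer of (1). By the implicit function theorem, it continues to a smooth family of local minimizers $(x_t(\bar x),u_t(\bar x))$ for $\bar x$ in a closed ball $\mathcal N$ centred at the origin. The ball may be arbitrarily small. These trajectories are the *data*, and they agree with those of the LQ approximation up to $O(|\bar x|^2)$. They are global minimizers for small $\bar x$ if $q$ and $r$ have positive infimum outside each neighbourhood of the origin.

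A *pair* $(\phi,\psi)$ consists of smooth functions on $\mathbb R^n$ and $\mathbb R^m$ that vanish at the origin. Along the data, define its residual $\mathcal R[\phi,\psi]=(\mathcal R_1,\dots,\mathcal R_{N-1})$ by
$$\mathcal R_t=\nabla\psi(u_t)+f_u(x_t,u_t)^T\lambda_{t+1},\qquad \lambda_t=\nabla\phi(x_t)+f_x(x_t,u_t)^T\lambda_{t+1},\qquad\lambda_N=0. \tag{2}$$
Thus $\mathcal R_t$ is the gradient with respect to $u_t$ of the total $(\phi,\psi)$-cost. Put $\rho=\|\mathcal R\|_{C^1(\mathcal N)}$, and say that the pair *explains the data* if $\rho=0$.

Every cost for which the data are optimal explains them, and we require neither convexity nor positivity of $(\phi,\psi)$. The explaining pairs form a vector space that contains $(q,r)$. For such a pair, (2) at $\bar x=0$ gives $\nabla\psi(0)=0$ and $B^T(A^T)^j\nabla\phi(0)=0$ for $j\le N-3$. Hence $\nabla\phi(0)=0$.

In Sections 2 and 3 we choose input coordinates in which $R=I$. The Riccati recursion, indexed by the time to go, is
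$$P_0=0,\qquad A_k=(I+BB^TP_k)^{-1}A,\qquad K_k=-B^TP_kA_k,\qquad P_{k+1}=Q+A^TP_kA_k.$$
Here $A_k=A+BK_k$ is invertible. Put $H_k=B^TP_kB$ and $Z_k=P_{k+1}-P_k$. Then $Z_0=Q$, and completing the square gives
$$Z_k=A_k^TZ_{k-1}A_k+(K_k-K_{k-1})^T(I+H_{k-1})(K_k-K_{k-1}). \tag{3}$$
So $P_k$ increases strictly. By controllability it has a limit $P_\infty$, and we define $A_\infty,K_\infty,H_\infty$ accordingly. Fix $\mu\in(0,1)$ with $Q\succeq(1-\mu^2)P_\infty$. Since $|x|_{P_{k+1}}^2=|x|_Q^2+|K_kx|^2+|A_kx|_{P_k}^2$, we have
$$|A_kx|_{P_k}\le\mu|x|_{P_{k+1}}. \tag{4}$$

For the rest of this section, suppose that the input enters additively:
$$f(x,u)=g(x)+Bu. \tag{5}$$
This includes the LQ approximation of any problem (1). Below, the constants in $O(\cdot)$ and the balls meant by "near the origin" may depend on the forward problem, on $N$ and on $\mathcal N$. They never depend on the pair.

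Set $V_0=0$. Near the origin, let $\pi_k(x)$ be the local minimizer of $r(u)+V_k(g(x)+Bu)$, and put
$$F_k=g+B\pi_k,\qquad V_{k+1}=q+r\circ\pi_k+V_k\circ F_k.$$
The data satisfy $u_t=\pi_{N-t-1}(x_t)$. Moreover, $\nabla^2V_k(0)=P_k$ and $DF_k(0)=A_k$, so $F_k$ is a local diffeomorphism. The input with which the agent *arrives* at $y$ is $a_k(y)=\pi_k(F_k^{-1}(y))$. It satisfies
$$\nabla r(a_k(y))=-B^T\nabla V_k(y),\qquad Da_k(0)=-B^TP_k. \tag{6}$$
Finally, the cost-to-go of a pair along the data, and its increments, are
$$W_0=0,\qquad W_{k+1}=\phi+\psi\circ\pi_k+W_k\circ F_k,\qquad \Delta_k=W_{k+1}-W_k.$$
Note that $W_1=\Delta_0=\phi$.

Our basic identity compares two consecutive horizons. Its useful feature is that the state cost appears only at the last state.

**Lemma 2.1.** *Assume (5), and let $0\le k\le N-3$. For $x$ near the origin, put $y_0=x$ and $y_{t+1}=F_{k-t}(y_t)$ for $0\le t<k$. Let*
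$$\Omega_k(x)=\big\{a_{k-t-1}(z):\ 0\le t\le k-2,\ z\in[F_{k-t-1}(y_t),F_{k-t}(y_t)]\big\}.$$
*Then every pair satisfies*
$$\nabla\psi(a_k(x))-\nabla\psi(a_{k+1}(x))=\big(Dg(y_{k-1})\cdots Dg(y_0)B\big)^T\nabla\phi(y_k)+O\Big(\rho+\sup_{\Omega_k(x)}|\nabla\psi|\Big). \tag{7}$$

**Proof.** Let $0\le j\le N-2$. By the chain rule,
$$\nabla W_j(x_{N-j})=\lambda_{N-j}+\sum_{s\ge N-j}(\partial u_s/\partial x_{N-j})^T\mathcal R_s.$$
The map $\bar x\mapsto x_{N-j}$ is a local diffeomorphism, and $u_{N-j-1}=a_j(x_{N-j})$. Hence, near the origin,
$$B^T\nabla W_j=-\nabla\psi\circ a_j+e_j,\qquad\|e_j\|_{C^1}=O(\rho). \tag{8}$$
Differentiating the recursion for $W_{j+1}$ and using (8) gives
$$\nabla W_{j+1}(x)=\nabla\phi(x)+Dg(x)^T\nabla W_j(F_j(x))+O(\rho). \tag{9}$$

We claim that, for $j\ge1$ and $z'-z\in\operatorname{im}B$,
$$\nabla W_j(z')-\nabla W_j(z)=O\Big(\rho+\sup_{[z,z']}|\nabla\psi\circ a_j|\Big). \tag{10}$$
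Write $P=\nabla^2V_j$ and $S=(\nabla^2\psi\,(\nabla^2r)^{-1})\circ a_j$. Differentiating (6) and (8), and transposing, gives $\nabla^2W_j\,B=PBS^T+O(\rho)$. The smooth matrix $\Theta=PB(B^TPB)^{-1}$ does not depend on the pair and satisfies $\Theta B^TPB=PB$. Therefore
$$\nabla^2W_j\,B=\Theta B^T\nabla^2W_j\,B+O(\rho).$$
Along $z+\tau(z'-z)$ this reads $\frac{d}{d\tau}\nabla W_j=\Theta\frac{d}{d\tau}(B^T\nabla W_j)+O(\rho)$. Integrating by parts and using (8) proves (10).

For $1\le i\le k$, subtracting two instances of (9) gives
$$\nabla\Delta_i(y)=Dg(y)^T\nabla\Delta_{i-1}(F_i(y))+Dg(y)^T\big[\nabla W_{i-1}(F_i(y))-\nabla W_{i-1}(F_{i-1}(y))\big]+O(\rho).$$
The bracket vanishes for $i=1$. For $i>1$ it is bounded by (10), since $F_i(y)-F_{i-1}(y)\in\operatorname{im}B$. Apply this with $i=k-t$ and $y=y_t$ for $t=0,\dots,k-1$, and multiply by $B^T$. By (8), $B^T\nabla\Delta_k(x)$ equals the left side of (7) up to $O(\rho)$. ∎

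We can now prove the nonparametric form of the uniqueness theorem of Zhang et al. (2018).

**Theorem 2.1.** *Assume (5). There is a constant $L$, depending only on the LQ approximation, such that every pair satisfies*
$$|\nabla\phi(y)|=O\Big(\rho+\max_{|u|\le L|y|}|\nabla\psi(u)|\Big)$$
*near the origin. In particular, two explaining pairs with the same control cost have the same state cost near the origin.*

**Proof.** For each $k=0,\dots,n-1$, apply Lemma 2.1 with $x$ chosen so that $y_k=y$. All the maps involved fix the origin, and their derivatives there are given by the LQ approximation. Hence, for small $y$, every input in (7) has norm at most $L|y|$. The matrices $Dg(y_{k-1})\cdots Dg(y_0)B$ tend to $A^kB$ as $y\to0$. By controllability, these $n$ instances of (7) can be solved for $\nabla\phi(y)$ with a bounded left inverse. ∎

## 3 Inverse Optimal Control in the Noiseless Case

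We now let the control cost be unknown as well. The first proposition limits the order to which it can vanish. The second excludes all finite orders above two.

**Proposition 3.1.** *There is an integer $N_1$, depending only on the LQ approximation, with the following property. If (5) holds and $N\ge N_1$, then there are a norm $|\cdot|_*$ and constants $C_0\ge2$, $\theta\in(0,1)$, $s_0>0$ such that, for every pair, the function $h(s)=\max_{|u|_*\le s}|\nabla\psi(u)|$ satisfies*
$$h(s)\le C_0\big(h(\theta s)+\rho\big),\qquad 0<s\le s_0. \tag{11}$$

**Proof.** Fix $k\ge1$, to be chosen below, and set $|u|_*=|u|_{H_{k+1}^{-1}}$. The map $v\mapsto a_{k+1}(Bv)$ has derivative $-H_{k+1}$ at the origin. So every small $u$ equals $a_{k+1}(x)$ for some small $x=Bv$.

Apply (7) at this $x$, and bound $\nabla\phi(y_k)$ by Theorem 2.1. This bounds $|\nabla\psi(u)|$ in terms of $\rho$ and the values of $|\nabla\psi|$ at three kinds of points:

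(a) the input $a_k(x)$;

(b) the inputs in $\Omega_k(x)$;

(c) the inputs $u'$ with $|u'|\le L|y_k|$.

It suffices to show that all these points have $*$-norm at most $\theta|u|_*$. For fixed $k$, the points in (a) and (b), and $y_k$, differ from their LQ counterparts by $O(|u|^2)$. We may therefore work in the LQ approximation, at the price of slightly increasing $\theta$. There $u=-H_{k+1}v$, so $|u|_*=|x|_{P_{k+1}}$. By (4), $|y_t|_{P_{k+1-t}}\le\mu^t|u|_*$.

(a) Since $0\prec H_k\prec H_{k+1}$, there is $\theta_1<1$ such that
$$|a_k(x)|_*^2=v^TH_kH_{k+1}^{-1}H_kv\le v^TH_kv\le\theta_1^2\,v^TH_{k+1}v=\theta_1^2|u|_*^2.$$

(b) Let $j=k-t-1$. For every $z$,
$$|a_j(z)|_*^2\le z^TP_jBH_j^{-1}B^TP_jz\le|z|_{P_j}^2.$$
By (4) and the monotonicity of the $P_j$, both $A_jy_t$ and $A_{j+1}y_t$ have $P_j$-norm at most $\mu|y_t|_{P_{j+2}}\le\mu|u|_*$. The same bound holds on the segment between them.

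(c) We have $|u'|_*\le\|H_1^{-1}\|^{1/2}L\,\|Q^{-1}\|^{1/2}\mu^k|u|_*$. Choose $k$ so that this factor is at most $1/2$.

The choice of $k$ depends only on the LQ approximation. Take $N_1=\max\{k+3,n+2\}$. ∎

Next, suppose that the forward problem is LQ and that $(\phi,\psi)$ is an explaining pair of homogeneous polynomials of degree $d\ge2$. Then (8) and (9) hold everywhere, without error terms. Write $\Sigma=\nabla^2\psi$. Differentiation and transposition give, for $1\le k\le N-2$,
$$\nabla^2W_k(y)B=P_kB\,\Sigma(-B^TP_ky), \tag{12}$$
$$\nabla^2W_{k+1}(x)=\nabla^2W_1(x)+A_k^T\nabla^2W_k(A_kx)A. \tag{13}$$
The matrix $B^T\nabla^2W_kB$ is symmetric and $B^TP_k$ is onto. So (12) implies
$$\Sigma(u)H_k=H_k\Sigma(u)\qquad\text{for all }u. \tag{14}$$

**Proposition 3.2.** *Let the forward problem be LQ. Let a homogeneous polynomial pair of degree $d\ge2$ explain the data for every horizon, and put $\mathcal U_0=\bigcap_u\ker\Sigma(u)$.*

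*(a) If $\{0\}\ne\mathcal U_0\ne\mathbb R^m$, the problem is decomposable, with input spaces $\mathcal U_0$ and $\mathcal U_0^\perp$.*

*(b) If $d\ge3$, then $\phi=0$ and $\psi=0$.*

**Proof.** (a) Define
$$\mathcal X_1=\{\xi:\nabla^2W_k(y)\xi=0\ \text{ for all }k\ge1,\ y\},\qquad \mathcal X_2=\{\eta:\eta^TP_k\xi=0\ \text{ for all }k\ge1,\ \xi\in\mathcal X_1\}.$$
By (12), $B\mathcal U_0\subset\mathcal X_1$. By (13) and the invertibility of $A$ and $A_k$, we have $A\mathcal X_1=\mathcal X_1$. The transpose of (12) gives $B^TP_k\mathcal X_1\subset\mathcal U_0$.

The last inclusion has two consequences. First, $B\mathcal U_0^\perp\subset\mathcal X_2$. Second, $A_k^{-1}=A^{-1}(I+BB^TP_k)$ preserves $\mathcal X_1$, so $A_k\mathcal X_1=\mathcal X_1$. For $\eta\in\mathcal X_2$ and $\xi\in\mathcal X_1$,
$$(A\eta)^TP_kA_k\xi=\eta^T(P_{k+1}-P_1)\xi=0.$$
Hence $A\mathcal X_2\subset\mathcal X_2$. The two spaces are $Q$-orthogonal because $P_1=Q$. Their sum is $A$-invariant and contains $\operatorname{im}B$, so it equals $\mathbb R^n$.

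(b) Put $\zeta_k=\|Z_k\|>0$. The idea is that the increments $\Delta_k$ of a cost of higher degree are negligible compared with the Riccati increments $Z_k$.

*Step 1: $\max_{|x|\le1}|\Delta_k(x)|=o(\zeta_k)$ as $k\to\infty$.* The constants in this step do not depend on $k$. Let $|x|\le1$, take $y_t$ as in Lemma 2.1, and put $w_t=(K_{k-t}-K_{k-t-1})y_t$. By (4), $|y_t|\le C\mu^t$. Iterating (3) gives
$$|y_k|_Q^2+\sum_{t=0}^{k-1}|w_t|^2\le x^TZ_kx\le\zeta_k. \tag{15}$$
Put $\Gamma_t(u)=\psi(u)+W_{k-t-1}(Ay_t+Bu)$. Iterating the definition of $\Delta_k$ gives
$$\Delta_k(x)=\phi(y_k)+\sum_{t=0}^{k-1}\big[\Gamma_t(K_{k-t}y_t)-\Gamma_t(K_{k-t-1}y_t)\big].$$
By (8), $\nabla\Gamma_t$ vanishes at $K_{k-t-1}y_t$. By (12), its Hessian on the segment between the two inputs is bounded by $C|y_t|^{d-2}\le C\mu^t$. Here we use $d\ge3$. Consequently,
$$|\Delta_k(x)|\le C\mu^k|y_k|_Q^2+C\sum_{t=0}^{k-1}\mu^t|w_t|^2.$$
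The matrices $A_k^{-1}$ are bounded, so (3) gives $\zeta_{k-1}\le C\zeta_k$. Also $\|K_k-K_{k-1}\|\le C\zeta_{k-1}$. For fixed $T$, it follows that $|w_t|\le C_T\zeta_k$ for $t<T\le k$. Using (15) for the remaining terms, we obtain
$$|\Delta_k(x)|\le C\mu^T\zeta_k+C_T'\zeta_k^2.$$
Divide by $\zeta_k$, let $k\to\infty$, and then let $T\to\infty$. This proves Step 1. Since the $\Delta_k$ are polynomials of fixed degree, we also have $\nabla\Delta_k(y)=o(\zeta_k)$ for each $y$.

*Step 2: $\mathcal U_0\ne\{0\}$.* Choose $k_i\to\infty$ such that $Z_{k_i}/\zeta_{k_i}$ converges to a nonzero matrix $Z_*\succeq0$. By (3), $Z_k=A_k^TZ_{k-1}A_k+O(\zeta_{k-1}^2)$. Hence, for each fixed $j\ge0$,
$$Z_{k_i+j}/\zeta_{k_i}\to Z:=(A_\infty^j)^TZ_*A_\infty^j.$$
The pair $(A_\infty,B)$ is controllable, so we can choose $j$ with $G:=B^TZB\ne0$. By (14), every $\Sigma(u)$ commutes with $G$ and with $H_\infty$.

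By (8),
$$B^T\nabla\Delta_k(y)=\nabla\psi(-B^TP_ky)-\nabla\psi(-B^TP_{k+1}y)=\big(\Sigma(-B^TP_\infty y)+o(1)\big)B^TZ_ky.$$
Take $k=k_i+j$, divide by $\zeta_{k_i}$, and use Step 1. In the limit, $\Sigma(-B^TP_\infty y)B^TZy=0$ for all $y$. With $y=-BH_\infty^{-1}u$, commutation and Euler's identity give
$$0=\Sigma(u)GH_\infty^{-1}u=GH_\infty^{-1}\Sigma(u)u=(d-1)\,GH_\infty^{-1}\nabla\psi(u).$$
Differentiating and transposing yields $\Sigma(u)H_\infty^{-1}G=0$ for all $u$. So $\mathcal U_0$ contains the nonzero range of $H_\infty^{-1}G$.

*Step 3: induction on $m$.* The polynomial $\psi$ is constant along $\mathcal U_0$. If $\mathcal U_0=\mathbb R^m$, which Step 2 forces when $m=1$, then $\psi=0$. Otherwise, part (a) gives an LQ problem on $(\mathcal X_2,\mathcal U_0^\perp)$ with fewer inputs. It satisfies Assumptions 1 and 2, and its optimal trajectories are optimal for the original problem. The restriction of $(\phi,\psi)$ therefore explains its data for every horizon. By induction, $\psi$ vanishes on $\mathcal U_0^\perp$, and hence everywhere. Theorem 2.1 and homogeneity give $\phi=0$. ∎

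We return to general dynamics $f$ and prove the main result.

**Theorem 3.1.** *There is an integer $N_0$, depending only on $(A,B,Q,R)$, with the following property. Suppose that $N\ge N_0$ and that the LQ approximation is not decomposable. For every pair $(\phi,\psi)$ that explains the data, there is a number $c$ such that:*

*(i) $\phi-cq$ and $\psi-cr$ vanish to infinite order at the origin;*

*(ii) if $q,r,\phi,\psi$ are real analytic, then $\phi=cq$ on $\mathbb R^n$ and $\psi=cr$ on $\mathbb R^m$;*

*(iii) if the input enters additively as in (5), then $\phi=cq$ and $\psi=cr$ on balls about the origin that do not depend on the pair.*

*If the LQ approximation is decomposable, (i)–(iii) still hold for every explaining pair with $\nabla^2\psi(0)=cR$.*

**Proof.** Let $E_d^N$ be the space of homogeneous polynomial pairs of degree $d$ that explain the data of the LQ approximation for the horizon $N$. Tails of optimal trajectories are optimal, and each $A_k$ is invertible. Hence $E_d^N$ decreases with $N$.

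Apply Proposition 3.1 to the LQ approximation with $N=N_1$. For a pair in $E_d^{N_1}$ we have $h(s)=s^{d-1}h(1)$. So (11) forces $\psi=0$ whenever $C_0\theta^{d-1}<1$, and Theorem 2.1 then gives $\phi=0$. Thus $E_d^{N_1}=\{0\}$ for all $d$ beyond some $d_0\ge2$.

For each of the finitely many degrees $2\le d\le d_0$, the finite-dimensional spaces $E_d^N$ eventually stop decreasing. Choose $N_0\ge N_1$ after which all of them are constant. Proposition 3.2(b) gives
$$E_d^N=\{0\}\qquad\text{for all }d\ge3,\ N\ge N_0. \tag{16}$$

Now take a pair in $E_2^N$, and let $c$ be an eigenvalue of the constant matrix $\Sigma$. Subtracting $c$ times the LQ cost gives a pair with $\mathcal U_0\ne\{0\}$. If the LQ approximation is not decomposable, Proposition 3.2(a) shows that the control cost of this pair is zero. By Theorem 2.1, so is its state cost. Therefore
$$E_2^N=\operatorname{span}\big\{(x^TQx,\ u^TRu)\big\}. \tag{17}$$

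Consider the nonlinear problem. Suppose that the Taylor series of a pair has no terms of degree below $d\ge2$, and let $(\phi_d,\psi_d)$ be its part of degree $d$. Along the data, $f_x=A+O(|\bar x|)$ and $f_u=B+O(|\bar x|)$. So (2) gives
$$\mathcal R[\phi,\psi](\bar x)=\mathcal R^{\mathrm{LQ}}[\phi_d,\psi_d](\bar x)+O(|\bar x|^d), \tag{18}$$
where the first term on the right is the LQ residual, which is homogeneous of degree $d-1$. In this formula the constant may depend on the pair. It follows that the lowest-order part of an explaining pair belongs to $E_d^N$.

An explaining pair has no linear terms. By (17), its quadratic part is $c$ times that of $(q,r)$, for some $c$. In the decomposable case, the same conclusion follows from $\nabla^2\psi(0)=cR$ and Theorem 2.1. The difference $(\phi-cq,\psi-cr)$ explains the data and has no terms of degree at most two. By (16) and (18), it has no nonzero Taylor term at all. This proves (i), and (ii) follows from the identity theorem.

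For (iii), apply Proposition 3.1 to the nonlinear problem and to this difference. By (i), for every $p$ there is $C_p$ such that
$$h(s_0)\le C_0^j\,h(\theta^js_0)\le C_p(C_0\theta^p)^j\qquad\text{for all }j.$$
Choose $p$ with $C_0\theta^p<1$ and let $j\to\infty$. Then $h(s_0)=0$, so $\psi=cr$ on a fixed ball. Theorem 2.1 gives $\phi=cq$ on a fixed ball. ∎

**Remark 1.** In a decomposable LQ problem, the two subproblems can be weighted independently without changing any trajectory. Non-decomposability is therefore the weakest condition on $(A,B,Q,R)$ that guarantees uniqueness up to scale.

**Remark 2.** Suppose that the forward problem is LQ and not decomposable, with $N\ge N_0$, and that a smooth pair explains the trajectories from all initial states. Then so do all its dilations $(\phi(\kappa\,\cdot),\psi(\kappa\,\cdot))$. By (iii), the pair is a multiple of $(q,r)$ on the whole space. No non-quadratic smooth separable cost can imitate such a regulator.

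The proof does not give an explicit $N_0$. In almost every case, however, a short horizon suffices.

**Proposition 3.3.** *For Lebesgue-almost every $(A,B,Q,R)$, conclusions (i) and (ii) of Theorem 3.1 hold for all $N\ge\max\{n+2,4\}$, whatever the higher-order terms of $f$, $q$ and $r$.*

**Proof.** By Fubini's theorem we may fix $R=I$. It suffices to prove (16) and (17) for these $N$. By Theorem 2.1, we only need to consider $\psi$. Equations (12)–(14) are available for $k=1,2$.

Let $m\ge2$. Consider the condition that the only symmetric matrices commuting with both $H_1$ and $H_2$ are multiples of $I$. This is a maximal-rank condition on a matrix whose entries are rational in $(A,B,Q)$. It therefore holds almost everywhere if it holds at one point. Take $B=[I\ \ 0]^T$, let $Q$ be diagonal with distinct entries, and let every column of $AB$ be the first unit vector. Then $H_1$ is diagonal with distinct entries, and $H_2-H_1$ is a positive multiple of the all-ones matrix. So the condition holds there.

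Under this condition, (14) gives $\Sigma(u)=\sigma(u)I$. For $j\ne i$ we get $\partial_i\sigma=\partial_j(\partial_i\partial_j\psi)=0$. So $\sigma$ is constant, which proves (16) and (17).

Let $m=1$. Then (17) is immediate. For $d\ge3$, write $\Sigma(-u)=bu^p$ with $p=d-2$, and put $\alpha=B^TQA^{-1}B$ and $\beta=B^TQA_1B$. Take $k=1$ and $x=B$ in (13), and multiply by $B^T$ on the left and by $A^{-1}B$ on the right. Since $B^TP_2A^{-1}B=\alpha+\beta$, (12) gives
$$b\,\big[(\alpha+\beta)H_2^p-\alpha H_1^p-\beta^{p+1}\big]=0. \tag{19}$$
At $A=I$ we have $H_1=\alpha>0$, $\beta>0$ and $H_2=\alpha+\beta$, so the bracket is positive. For each $p$, the bracket is thus a nonzero rational function of $(A,B,Q)$. Outside a countable union of null sets, $b=0$ for every $d\ge3$. ∎

## 4 Inverse Optimal Control in the Noisy Case

In this section (5) holds, the LQ approximation is not decomposable, and $N\ge N_0$.

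**Assumption 3.** The true cost belongs to a known set $\mathcal C$ of pairs that satisfy Assumption 2 and the normalization $\operatorname{tr}\nabla^2r(0)=m$. The set $\mathcal C$ is compact for locally uniform convergence of all derivatives.

For example, one may prescribe a positive lower bound on the Hessians at the origin and a bound on the derivatives of each order $p\ge2$.

Let $X(\bar x)=(x_2,\dots,x_N)$ be the true trajectory, and let $\tilde X$ be the trajectory generated by $(\tilde q,\tilde r)\in\mathcal C$. By compactness and the implicit function theorem, we can take $\mathcal N$ so small that all these maps are defined on $\mathcal N$. They depend continuously on the pair and are uniformly bounded in each $C^p(\mathcal N)$.

**Assumption 4.** We observe $M$ independent copies $(\bar x^{(i)},Y^{(i)})$ of $(\bar x,X(\bar x)+v)$. The initial state takes values in $\mathcal N$ and has a density bounded away from zero there. The noise $v$ is independent of $\bar x$, and $\mathbb Ee^{w^Tv}\le e^{\nu^2|w|^2/2}$ for some $\nu>0$ and all $w$.

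Let $(\hat q_M,\hat r_M)$ be any minimizer over $\mathcal C$ of $\sum_i|Y^{(i)}-\tilde X(\bar x^{(i)})|^2$. We use two classical facts.

* *Interpolation* (Nirenberg, 1959). For each $p$ and $\varepsilon\in(0,1)$, there are $p'$ and $C$ such that $\|w\|_{C^p(\mathcal N)}\le C\|w\|_{L^2(\mathcal N)}^{1-\varepsilon}\|w\|_{C^{p'}(\mathcal N)}^{\varepsilon}$.
* *Entropy* (Kolmogorov and Tikhomirov, 1959). A bounded subset of $C^p(\mathcal N)$ contains a $\delta$-net in the supremum norm with log-cardinality $O(\delta^{-n/p})$.

**Proposition 4.1.** *There is $s_1>0$ such that, for every $\varepsilon\in(0,1)$ and all $(\tilde q,\tilde r)\in\mathcal C$,*
$$\max_{|x|\le s_1}|\nabla(\tilde q-q)|+\max_{|u|\le s_1}|\nabla(\tilde r-r)|\le C_\varepsilon\|\tilde X-X\|_{L^2(\mathcal N)}^{1-\varepsilon}.$$

**Proof.** Put $\eta=\|\tilde X-X\|_{L^2(\mathcal N)}$ and $(\phi,\psi)=(\tilde q-q,\tilde r-r)$. If $\eta=0$, Theorem 3.1(iii) applies. If $\eta\ge1$, the claim follows from the boundedness of $\mathcal C$. So let $0<\eta<1$.

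By interpolation, $\|\tilde X-X\|_{C^p}=O(\eta^{1-\varepsilon})$ for every $p$. The same holds for the inputs, because $Bu_t=x_{t+1}-g(x_t)$. The gradient of the total $(\tilde q,\tilde r)$-cost vanishes at its own optimal inputs, and $\mathcal R[q,r]=0$. Hence, for every $p$,
$$\|\mathcal R[\phi,\psi]\|_{C^p(\mathcal N)}=O(\eta^{1-\varepsilon}). \tag{20}$$

Fix $\ell\ge2$, and let $T$ be the Taylor polynomial of $(\phi,\psi)$ of degree $\ell$. It has only terms of degrees $2,\dots,\ell$, and its control Hessian at the origin has trace zero. On the finite-dimensional space of such polynomial pairs, consider the linear map that sends $T$ to the Taylor polynomial of $\mathcal R[T]$ of degree $\ell-1$. By (16)–(18), this map is injective. By (18), $\mathcal R[T]$ and $\mathcal R[\phi,\psi]$ have the same Taylor polynomial of degree $\ell-1$. So (20) shows that the coefficients of $T$ are $O(\eta^{1-\varepsilon})$.

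The remainder $(\phi,\psi)-T$ therefore has $\rho=O(\eta^{1-\varepsilon})$. It also has $h(s)=O(s^\ell)$, uniformly over $\mathcal C$. Iterating (11) gives
$$h(s_0)\le C\,C_0^j\big(\theta^{j\ell}+\eta^{1-\varepsilon}\big).$$
Write $C_0=\theta^{-\gamma}$, and take the smallest $j$ with $\theta^{j\ell}\le\eta$. Then $C_0^j\le C_0\eta^{-\gamma/\ell}$, so $h(s_0)=O(\eta^{1-\varepsilon-\gamma/\ell})$.

Theorem 2.1 gives the same bound for the state part of the remainder. Adding $T$ back preserves both bounds. Finally, $\gamma$ and the radii do not depend on $\ell$ or $\varepsilon$, so the exponent can be made arbitrarily close to one. ∎

**Theorem 4.1.** *For every $\varepsilon>0$, with probability tending to one as $M\to\infty$,*
$$\|\hat q_M-q\|_{C^1(|x|\le s_1)}+\|\hat r_M-r\|_{C^1(|u|\le s_1)}\le M^{-1/2+\varepsilon}.$$

**Proof.** For $w=\tilde X-X$, the excess empirical loss is
$$\mathcal E(w)=\sum_{i=1}^M\Big(|w(\bar x^{(i)})|^2-2v^{(i)T}w(\bar x^{(i)})\Big).$$
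Put $\kappa=1/(4\nu^2)$ and condition on the initial states. The functions $w$ are uniformly bounded and the density is bounded below. Hence, for some $c_1>0$,
$$\mathbb Ee^{-\kappa\mathcal E(w)}\le\big(\mathbb Ee^{-\kappa|w(\bar x)|^2/2}\big)^M\le e^{-c_1M\|w\|_{L^2}^2}. \tag{21}$$

Fix $p$, and take a $1/M$-net of the functions $w$ with log-cardinality $O(M^{n/p})$. The estimator's function $\hat w$ satisfies $\mathcal E(\hat w)\le0$. A net point $w'$ within $1/M$ of it satisfies
$$\mathcal E(w')\le C\Big(1+M^{-1}\sum_i|v^{(i)}|\Big).$$
By the law of large numbers, this is at most a constant $C'$ with probability tending to one.

By (21) and Markov's inequality, each fixed net point $w$ has $\mathcal E(w)\le C'$ with probability at most $e^{\kappa C'-c_1M\|w\|_{L^2}^2}$. A union bound over the net gives $\|w'\|_{L^2}^2\le C''M^{n/p-1}$ with probability tending to one. The same bound, with another constant, holds for $\hat w$. Since $p$ is arbitrary and all costs vanish at the origin, Proposition 4.1 completes the proof. ∎

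## 5 Examples

**Example 1 (inverted pendulum).** For a sampling period $0<\delta<1$, consider
$$\vartheta_{t+1}=\vartheta_t+\delta\omega_t,\qquad\omega_{t+1}=\omega_t+\delta\sin\vartheta_t+\delta u_t.$$
Assumption 1 and (5) hold, and $m=1$. Theorem 3.1 thus applies to every cost that satisfies Assumption 2. For instance, the trajectories generated with $r=u^2/2$ cannot be reproduced with $\psi=\log\cosh u$ by any smooth state cost.

If $R=1$ and $Q=\operatorname{diag}(q_1,q_2)$, then
$$H_1=\delta^2q_2,\qquad\alpha=H_1/(1-\delta^2),\qquad\beta=H_1/(1+H_1).$$
Since $0<\beta<H_1<H_2$, the bracket in (19), which equals $\alpha(H_2^p-H_1^p)+\beta(H_2^p-\beta^p)$, is positive for all $p\ge1$. So $N=4$ suffices for analytic costs. The agent makes only two nontrivial decisions, and as functions of a small initial state they determine its whole cost up to scale.

**Example 2 (separability is needed).** Under (5), add $\prod_{k=0}^{N-2}|u-\pi_k(x)|^2$ to the stage cost near the origin. This term is nonnegative and vanishes along the data, so the data remain locally optimal.

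**Example 3 (the finite horizon is needed).** Take an LQ problem with $m=1$ and $R=1$, and let $\psi$ be any control cost. Put
$$W(y)=\psi(-B^TP_\infty y)/H_\infty,\qquad\phi(x)=W(x)-\psi(K_\infty x)-W(A_\infty x).$$
The stationary feedback $u=K_\infty x$ satisfies the Bellman identity and the first-order optimality condition for $(\phi,\psi)$, with cost-to-go $W$. These conditions thus leave $\psi$ completely free.

**Example 4 (short horizons).** Take again an LQ problem with $m=1$ and $R=1$. If $N\le n+1$, choose $w\ne0$ orthogonal to $B,AB,\dots,A^{N-3}B$. Then $((w^Tx)^2,0)$ explains the data. If $n=1$ and $N=3$, the only conditions are $\psi'(0)=0$ and $B\phi'(y)=-\psi'(-BQy)$, and they leave $\psi$ otherwise free. So the horizon in Proposition 3.3 is the shortest possible for single-input systems.

## 6 Conclusion

Finite-horizon optimal behaviour near an equilibrium determines an analytic separable cost up to scale, unless the LQ approximation splits. With additive inputs, the same holds locally for smooth costs, and least squares recovers them at a nearly parametric rate.

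Several questions remain open. We have not shown that $N_0$ can always be bounded in terms of $n$ alone. For non-analytic costs, equality is proved only near the equilibrium and only under (5), apart from Remark 2. Singular $Q$ is not covered. The estimator is defined by a nonconvex problem, and we have not studied how to compute it.
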